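\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}

\newcommand{\AL}{\operatorname{AL}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\HL}{\operatorname{HL}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\RH}{R\mathcal{H}om}
\newcommand{\RG}{R\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathcal F}
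\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Linking Homology, Link Polynomials and Causality]
{Linking Homology, Link Polynomials and Causality Relations for Wave Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chernov and Rudyak showed that the affine linking number of two wave fronts on $M^n$ recovers their causality relation invariant $\CR$, possibly modulo an integer. They also showed that it detects causality under a curvature assumption. We strengthen both statements for light fronts in globally hyperbolic spacetimes.

We show that the picture of the fronts determines the integer $\CR$ unless $M$ is covered by an odd-dimensional homotopy sphere. Some such exception is unavoidable. The proof uses a homology theory whose Euler characteristic is $\CR$ and which vanishes exactly for causally unrelated fronts.

For $n=2$ we prove that the HOMFLY-PT polynomial detects causality, and so does the Kauffman polynomial, with no curvature assumption and for every $M\ne S^2,\R P^2$. The degree of the leading term gives $\CR$, and its coefficient detects the causal relations that $\CR$ misses. This answers affirmatively the question of Allen and Swenberg whether link polynomials detect causality.
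\end{abstract}

\maketitle

\section*{Introduction}

All manifolds and isotopies below are smooth. We denote by $M$ a connected oriented manifold of dimension $n\ge2$ without boundary, and by $X=M\times\R$ a globally hyperbolic spacetime with Cauchy surface $M$.

The light emitted at an event of $X$ forms a cooriented wave front $W(t)$ in $M$, which lifts to a Legendrian sphere $\wt W(t)\subset ST^*M$. For two events, the invariant $\CR(W_1,W_2)$ of Chernov and Rudyak \cite{CR1} counts with signs the passages of the older front through the birth point of the younger one, up to the moment of that birth. Their main theorem says that $\CR$ is congruent to the affine linking number $\AL$, which can be read from the fronts at a single moment.

This theorem loses information in two ways. First, $\AL$ takes values in a finite group if $M$ is an odd-dimensional rational homology sphere with finite fundamental group. Second, passages of opposite signs cancel, so $\AL$ is shown to detect causality only under curvature assumptions \cite{CR1,CR2}. We address both losses.

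Suppose that the universal cover of $M$ is non-compact, or that its cohomology ring modulo some prime is not generated by one element. We construct a graded vector space $\HL$, the \emph{linking homology}, which depends only on the Legendrian link $(\wt W_1(t),\wt W_2(t))$. It satisfies
\[
\chi(\HL)=\CR\in\Z,\qquad |\CR|\le\dim\HL\le\text{the number of passages},
\]
and it is zero if and only if the events are causally unrelated (Theorem~\ref{homology}). It follows that \emph{the picture of the fronts determines the integer $\CR$ for every $M$ not covered by an odd-dimensional homotopy sphere} (Corollary~\ref{integer}). For odd-dimensional spherical space forms it does not.

For $M=\R^2$ we go much further and need only the smooth link type. Here $ST^*M$ is the complement of an unknot $\mu\subset S^3$, and the fronts give a two-component link $L\subset S^3$. We prove that its HOMFLY-PT polynomial has the form
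\[
P_L(a,z)=a^{1+2\CR}R(z)+\text{terms of lower degree in }a,
\]
and that \emph{the events are causally unrelated if and only if $\CR=0$ and $R(z)=z^{-1}$}. The Kauffman polynomial of $L$ also detects causality, and so does each of the two polynomials of $L\cup\mu$ (Theorem~\ref{poly}). Other surfaces are treated by passing to the universal cover. No invariant of smooth links can do the same for $M=\R^3$, by an example of Low \cite{Low}; see also \cite[Section 6]{NT}.

Let us compare this with earlier work. Nat\'ario and Tod \cite{NT} used the Kauffman polynomial to show that the links of certain families of fronts are non-trivial. Chernov and Nemirovski \cite{CN1,CN2} proved Low's conjecture that linking is equivalent to causality for $n=2$. They also proved its Legendrian version when the universal cover of $M$ is non-compact. Chernov \cite{Ch} extended the latter to closed manifolds whose universal cover does not have the cohomology ring of a compact rank one symmetric space. The non-vanishing of $\HL$ implies Legendrian linking, and we do not claim that consequence as new.

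Chernov, Martin and Petkova \cite{CMP} showed that Khovanov homology and link Floer homology detect causality for $n=2$. Allen and Swenberg \cite{AS} asked whether a polynomial suffices. They gave evidence against the Conway polynomial and conjectured that the Jones polynomial works. Chernov, Harper and Kohli \cite{CHK} made the same conjecture for the Links--Gould polynomial. To our knowledge, no link polynomial had been proved to detect causality. We do not settle these two particular conjectures. Nor do we treat the non-Legendrian fronts allowed in \cite{CR1}.

Several ideas are borrowed. The transport of sheaves along contact isotopies, and the morphism attached to a non-negative isotopy, are due to Guillermou, Kashiwara and Schapira \cite{GKS}. The space $\HL$ is a relative of the generating function invariants of Traynor and Jordan \cite{Tr,JT}. McCleary's theorem \cite{Mc} was applied to positive Legendrian loops by Frauenfelder, Labrousse and Schlenk \cite{FLS}; we apply it to arbitrary loops. The way we obtain a normal ruling from a sheaf goes back to \cite{Ba,ChP,STZ}, and Rutherford \cite{Ru} showed that rulings are counted by coefficients of link polynomials. The main new steps are Proposition~\ref{rigid}, on Legendrian loops, and the proof that a causal relation with $\CR=0$ forces additional rulings for every orientation of the link.

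Section~\ref{prelim} collects the facts that we quote. Section~\ref{loops} studies Legendrian loops, and Section~\ref{hl} introduces $\HL$ and relates it to $\CR$. Section~\ref{rulings} constructs rulings, Section~\ref{surfaces} treats fronts on surfaces, and Section~\ref{examples} contains examples.

\section{Preliminaries: light fronts, paths of links and sheaves}\label{prelim}

Let $\pr:ST^*M\to M$ be the bundle of rays of covectors, and let $S_q$ be its fiber over $q$. We orient $S_q$ as the boundary of a ball, and $ST^*M$ by the pair (base, fiber). A Legendrian sphere is \emph{sky-like} if it is Legendrian isotopic to a fiber. A link of two such spheres is \emph{trivial} if it is Legendrian isotopic to a pair of distinct fibers. A Legendrian isotopy with points $(q(t),p(t))$ is \emph{non-negative} if $\langle p,\dot q\rangle\ge0$ everywhere.

We write the metric of $X$ as $-\beta\,dt^2+g_t$, with every $M\times t$ a spacelike Cauchy surface \cite{BS}. The light rays through an event $x=(q,T)$ meet $M\times t$ in the front $W(t)$. Their directions define a sky-like sphere $\wt W(t)$, and $\wt W(T)=S_q$. Two events on a common light ray are causally related, and this is visible because their spheres intersect. \emph{We always assume that the two events are not on a common light ray.} The Legendrian isotopy class of the link $(\wt W_1(t),\wt W_2(t))$ is then independent of $t$.

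\begin{prop}[{\cite[Proposition 4.2, Lemma 4.3]{CN1}}]\label{causal}
If two events are causally unrelated, then their link is trivial. If they are causally related, then there is a non-negative Legendrian isotopy from one component to the other.
\end{prop}

\begin{defin}\label{path}
A \emph{path} $\gamma$ is a pair of Legendrian isotopies $f_1(t),f_2(t):S^{n-1}\to ST^*M$ that starts at two distinct oriented fibers and ends at two disjoint spheres. A \emph{crossing} is a common point of the two spheres at some moment. The path is \emph{generic} if there are finitely many crossings, they occur at distinct moments, and at each of them
\[
\{df_1(\mathfrak r_1),\ \partial_tf_1-\partial_tf_2,\ df_2(\mathfrak r_2)\}
\]
is a frame of $ST^*M$. Here $\mathfrak r_1,\mathfrak r_2$ are positive frames of $S^{n-1}$. The orientation of this frame is the \emph{sign} of the crossing, and $\Delta(\gamma)$ is the sum of the signs.
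\end{defin}

Every path becomes generic after a small perturbation with fixed ends. By definition \cite{CR1}, $\AL$ is the class of $\Delta(\gamma)$ in a cyclic group $\mathbf A(M)$, and it depends only on the final link. One has $\mathbf A(M)=\Z$ for even $n$.

Two events with distinct birth points define a path in which each sphere rests at its fiber until its birth and then moves as $\wt W_i(t)$. The crossings of this path are the passages of the older front through the other birth point before the second birth, and $\CR=\Delta(\gamma)$. This path is assumed to be generic whenever we speak of $\CR$.

\medskip
Let $\kk$ be a field. A \emph{sheaf} on a manifold $Y$ means an object of the bounded derived category of sheaves of $\kk$-vector spaces. We write $\kk_Z$ for the constant sheaf on a locally closed set $Z$, extended by zero. The microsupport of $F$ is $\MS(F)\subset T^*Y$, and $\MS^\infty(F)\subset ST^*Y$ is its set of rays. The sheaf $F$ is locally constant where $\MS^\infty(F)$ is empty. We put $D'F=\RH(F,\kk_Y)$. The dimension of a complex is the total dimension of its cohomology. We use the following facts.

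\medskip\noindent
{\bf (S1)} \cite[5.4.4, 5.4.14]{KS}. If $f$ is proper on the support of $F$ and $\eta\in\MS(Rf_*F)$, then $f^*\eta\in\MS(F)$ at some point. If $\MS^\infty(F)$ and $-\MS^\infty(G)$ are disjoint, then $\MS(F\otimes G)\subset\MS(F)+\MS(G)$. If $F$ is constructible, then $\MS(D'F)=-\MS(F)$. If moreover $\MS^\infty(F)$ and $\MS^\infty(G)$ are disjoint, then $\RH(F,G)\cong D'F\otimes G$.

\medskip\noindent
{\bf (S2)} \cite[Section 7.5]{KS}. Let $\MS^\infty(F)$ be a Legendrian submanifold $\Lambda$. The sheaf $F$ is \emph{simple} if $(\RG_{\{\varphi\ge\varphi(y)\}}F)_y$ is one-dimensional whenever the graph of $d\varphi$ meets the cone over $\Lambda$ transversally at a point over $y$. Near a point where the front of $\Lambda$ consists of a single smooth sheet, this means that there is a triangle
\begin{equation}\label{jump}
\kk[-m]\longrightarrow F_+\longrightarrow F_-\xrightarrow{+1}.
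\end{equation}
Here $F_+$ is the stalk on the side where the covector is positive, and $F_-$ is the stalk on the other side.

The integer $m$ is defined and locally constant on the part of $\Lambda$ where the front is an immersion. It is a Maslov potential \cite[7.5.6]{KS}. Suppose that $Y$ and $\Lambda$ are oriented, and let $o=\pm1$ be the sign of a positive frame of the front followed by a vector pointing to the positive side. The Maslov index of a path in $\Lambda$ is odd exactly when $o$ has different values at its ends. So $(-1)^mo$ is constant if $\Lambda$ is connected.

\medskip\noindent
{\bf (S3)} \cite[3.7, 3.9, 3.12]{GKS}. Let $\Lambda_t\subset ST^*Y$ be a Legendrian isotopy of a closed manifold, extended as a constant to an open interval $I\supset[0,1]$. Its \emph{trace} is the Legendrian submanifold of $ST^*(Y\times I)$ formed by the covectors $p-\langle p,\dot q\rangle dt$. A sheaf $F_0$ with $\MS^\infty(F_0)\subset\Lambda_0$ extends uniquely to a sheaf $\FF$ on $Y\times I$ with $\MS^\infty(\FF)$ contained in the trace. The restriction $F_t$ of $\FF$ to $Y\times t$ is called the \emph{transport} of $F_0$.

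The sheaf $F_1$ depends only on the homotopy class of the isotopy with fixed ends. A compactly supported contact isotopy defines an autoequivalence of the category of sheaves, which realizes the transport along every Legendrian isotopy that it induces. If $F_0$ is simple, then so are $\FF$ and $F_t$ \cite[7.5.13]{KS}. If $F_0$ has compact support, then the support of $\FF$ is proper over $I$, since $\FF$ is locally constant away from the fronts.

\medskip\noindent
{\bf (S4)} \cite{KS2}. A constructible sheaf on $\R$ with compact support is, in an essentially unique way, a finite direct sum of shifts of sheaves $\kk_J$ for bounded intervals $J$. The microsupport of $\kk_J$ contains no negative covectors exactly when $J=[b,b')$. If $J$ is a point, it contains covectors of both signs.

\section{Properties of Legendrian loops in $ST^*M$}\label{loops}

The first lemma is a variant of \cite[Proposition 4.8]{GKS}.

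\begin{lem}\label{test}
In the situation of {\rm(S3)}, let $F_0$ have compact support. Let $Q$ be a sheaf on $Y$ such that $-\MS^\infty(Q)$ is disjoint from all the $\Lambda_t$. Then $\RG(Y;Q\otimes F_0)\cong\RG(Y;Q\otimes F_1)$. If this complex is non-zero and the isotopy is non-negative, then $\Hom(F_0,F_1)\ne0$.
\end{lem}

\begin{proof}
Let $\pi:Y\times I\to Y$ be the projection. By (S1), the microsupport of $\pi^{-1}Q\otimes\FF$ contains no non-zero multiple of $dt$. So the direct image of this sheaf on $I$ is locally constant. Put $A=R\pi_*(\FF_{Y\times[0,1]})$. By the projection formula, both restriction morphisms $r_0:A\to F_0$ and $r_1:A\to F_1$ become isomorphisms under the functor $\RG(Y;Q\otimes-)$. This proves the first claim.

If the isotopy is non-negative, then the $dt$-component of every covector of $\MS(\FF)$ is non-positive. The same holds for the restriction of $\FF$ to each line $y\times I$ \cite[6.4.4]{KS}. By the microlocal Morse lemma \cite[5.4.17]{KS}, the map $\RG(y\times[0,1];\FF)\to\FF_{(y,0)}$ is then an isomorphism. Hence $r_0$ is an isomorphism. The morphism $r_1r_0^{-1}$ induces an isomorphism of non-zero complexes, so it is non-zero.
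\end{proof}

\begin{lem}\label{stalk}
Let $\Lambda_t$ be a Legendrian isotopy in $ST^*M$ with $\Lambda_0=S_q$, and let $F_t$ be the transport of $\kk_q$. Let $y\ne q$ be a point off the front of $\Lambda_1$. Then $V=(F_1)_y$ is finite-dimensional. If the path $\gamma=(\Lambda_t,S_y)$ is generic, then $\dim V$ is at most the number of its crossings, and $(-1)^n\chi(V)=\Delta(\gamma)$.
\end{lem}

\begin{proof}
By homotopy invariance we may assume that $\gamma$ is generic. Let $W:S^{n-1}\times I\to M$ be the family of fronts. The crossings are the preimages of $y$ under $W$. They are regular points, and their signs are the local degrees of $W$.

At a crossing, the tangent vectors to $S^{n-1}$ are mapped into the kernel of the covector $p$. So the front is immersed there and $\langle p,\partial_tW\rangle\ne0$. Let $\varepsilon$ be the sign of this number, and let $o$ be the sign from (S2) for the front in $M$. The local degree is $\varepsilon o$.

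The stalk $(F_t)_y$ is zero for $t=0$ and does not change between crossings. At a crossing the line $y\times I$ passes transversally through a single smooth sheet of the front of the trace. It goes from the positive to the negative side if $\varepsilon=1$, and the other way if $\varepsilon=-1$. By \eqref{jump}, the dimension of the stalk changes by one, and its Euler characteristic changes by $-\varepsilon(-1)^m$.

By (S2) applied to the trace, $(-1)^mo$ is a constant. To find it, precede the isotopy by an expansion of $S_q$ to the outward conormal of a small sphere around $q$, followed by the reverse motion. The sheaf of this sphere is constant on the open ball $B$, vanishes elsewhere, and has $\RG=\kk$ by Lemma~\ref{test}. So it is $\kk_B[n]$, for which $m=1-n$ and $o=1$. Thus each crossing changes the Euler characteristic by $(-1)^n\varepsilon o$.
\end{proof}

\begin{defin}
We call $M$ \emph{admissible} if its universal cover $\wt M$ is non-compact, or if the ring $H^*(\wt M;\Z/\ell)$ is not generated by one element for some prime $\ell$. For an admissible $M$ we fix $\kk=\Z/\ell$, where $\ell$ is any prime in the first case.
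\end{defin}

McCleary \cite{Mc} proved that if $N$ is a simply connected finite complex and $H^*(N;\Z/\ell)$ requires at least two generators, then the Betti numbers $b_i=\dim H^i(\Omega N;\Z/\ell)$ of its loop space are unbounded. They are finite by Serre's theorem.

\begin{prop}\label{rigid}
If $M$ is admissible, then every Legendrian isotopy from a fiber $S_q$ to a fiber $S_y$ transports $\kk_q$ to $\kk_y$.
\end{prop}

\begin{proof}
The isotopy lifts to an isotopy between two fibers of $ST^*\wt M$. The direct image on $M\times I$ of the corresponding sheaf on $\wt M\times I$ has the properties that characterize $\FF$. So we may assume that $M$ is simply connected.

Let $F$ be the transport of $\kk_q$. It is simple, has compact support, and is locally constant on $M\setminus y$. Also $\RG(M;F)=\kk$ by Lemma~\ref{test}. If $M$ is non-compact, then $F$ vanishes on the connected set $M\setminus y$, and so $F=\kk_y$.

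Let $M$ be closed. Then $n\ge3$, and $M\setminus y$ is simply connected. Fix a function $\varphi$ with $\varphi(y)=0$ and $d\varphi(y)\ne0$, and put $\mathfrak m(G)=(\RG_{\{\varphi\ge0\}}G)_y$. The complex $\mathfrak m(F)$ is one-dimensional. Together with Lemma~\ref{stalk}, this shows that all stalks of $F$ are finite-dimensional.

Consider the category of sheaves with finite-dimensional stalks that are locally constant on $M\setminus y$. Give it the bounded $t$-structure glued from the standard one on $y$ and the standard one shifted by $1$ on $M\setminus y$ \cite[Section 1.4]{BBD}. Its heart has finite length. The irreducible objects of the heart are $\kk_y$ and the intermediate extension of $\kk_{M\setminus y}[1]$. The latter is $\kk_M[1]$, because the stalk of $\kk_M[1]$ at $y$ lies in degree $-1<0$ and its costalk lies in degree $n-1>0$.

We have $\mathfrak m(\kk_y)=\kk$ and $\mathfrak m(\kk_M)=0$. So $\dim H^j\mathfrak m(F)$ is the multiplicity of $\kk_y$ in the $j$-th cohomology object ${}^pH^jF$ of this $t$-structure. Hence $\kk_y$ occurs exactly once, say in ${}^pH^sF$. In particular, $F$ is an iterated extension of one copy of $\kk_y[-s]$ and finitely many shifts of $\kk_M$.

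\emph{We claim that $s=0$.} Let $U$ be the derived direct image of the constant sheaf under the path fibration $PM\to M$. It is bounded below and locally constant, its stalk has cohomology $H^*(\Omega M;\kk)$, and $\RG(M;U)=\kk$. Applying Lemma~\ref{test} to the truncations $Q=\tau_{\le r}U$ for large $r$, we get
\[
\dim H^i(M;U\otimes F)=b_i\quad\text{for all }i.
\]
On the other hand, each shift of $\kk_M$ contributes to $H^*(M;U\otimes F)$ in one degree only. So for large $i$ this dimension equals $\dim H^i(M;U\otimes\kk_y[-s])=b_{i-s}$. If $s\ne0$, then the $b_i$ are bounded, which contradicts McCleary's theorem.

Now let $j_0\le0$ and $j_1\ge0$ be the least and the greatest $j$ with ${}^pH^jF\ne0$. A subobject $\kk_M[1]$ of ${}^pH^{j_0}F$ would give a non-zero element of $H^{j_0-1}(M;F)$, and this group is zero. A quotient $\kk_M[1]$ of ${}^pH^{j_1}F$ would give a non-zero element of $\Ext^{1-j_1}(F,\kk_M)$. By Verdier duality this group is dual to $H^{n-1+j_1}(M;F)$, which is also zero.

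So both extreme cohomology objects contain the factor $\kk_y$, and $j_0=j_1=0$. Thus $F$ lies in the heart, and it has $\kk_y$ both as a subobject and as a quotient. Since the multiplicity is one, the composition $\kk_y\to F\to\kk_y$ is non-zero, and $F=\kk_y\oplus F'$. The object $F'$ has no irreducible subobject, so $F'=0$.
\end{proof}

\section{The linking homology $\HL$ as a refinement of $\CR$}\label{hl}

\begin{defin}
Let $M$ be admissible. For a sky-like sphere $\Lambda$, let $F_\Lambda$ be the transport of $\kk_q$ along a Legendrian isotopy from some fiber $S_q$ to $\Lambda$. For disjoint sky-like spheres we put
\[
\HL(\Lambda_1,\Lambda_2)=\Ext^*(F_{\Lambda_2},F_{\Lambda_1}).
\]
\end{defin}

One choice of isotopy followed by the reverse of another is an isotopy between fibers. So $F_\Lambda$ is well defined up to isomorphism by Proposition~\ref{rigid}. It also follows that every Legendrian isotopy from $\Lambda$ to $\Lambda'$ transports $F_\Lambda$ to $F_{\Lambda'}$.

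\begin{thm}\label{homology}
Let $M$ be admissible.

{\rm(i)} The graded space $\HL$ is finite-dimensional and invariant under Legendrian isotopy of the link.

{\rm(ii)} For every generic path $\gamma$ ending at the link, $\chi(\HL)=\Delta(\gamma)$, and $\gamma$ has at least $\dim\HL$ crossings. In particular, $\chi(\HL)$ is an integer lift of $\AL$. For the fronts of two events it equals $\CR$, and there were at least $\dim\HL$ passages.

{\rm(iii)} Two events are causally related if and only if $\HL(\wt W_1(t),\wt W_2(t))\ne0$.
\end{thm}

\begin{proof}
A Legendrian isotopy of the link extends to a compactly supported contact isotopy. The autoequivalence from (S3) carries the two sheaves of the old link to those of the new one. This proves the invariance.

Given $\gamma$, choose a compactly supported contact isotopy $\phi_t$ that induces the motion of the second sphere. Applying $\phi_t^{-1}$ at the moment $t$ preserves the crossings, their signs and the isotopy class of the final link. So we may assume that the second sphere is always a fiber $S_y$. The sheaf $F_{\Lambda_1}$ is constant near $y$, with some stalk $V$. Therefore
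\begin{equation}\label{twoext}
\Ext^*(\kk_y,F_{\Lambda_1})=H^*(V[-n]),\qquad \Ext^*(F_{\Lambda_1},\kk_y)=H^*(V)^\vee .
\end{equation}
Now (i) and (ii) follow from Lemma~\ref{stalk}.

For unrelated events the link is trivial, and $\HL=\Ext^*(\kk_y,\kk_q)=0$ with $q\ne y$. For related events, apply Lemma~\ref{test} with $Q=\kk_M$ to the isotopy from Proposition~\ref{causal}. Since $\RG(M;F_\Lambda)=\kk$, one of the spaces $\HL(\Lambda_1,\Lambda_2)$ and $\HL(\Lambda_2,\Lambda_1)$ is non-zero. By \eqref{twoext} they have the same dimension.
\end{proof}

\begin{cor}\label{integer}
Suppose that $M$ is not covered by an odd-dimensional homotopy sphere. Then the integer $\CR(W_1,W_2)$ is determined by the Legendrian isotopy class of the oriented link $(\wt W_1(t),\wt W_2(t))$, independently of the metric and of the events.
\end{cor}

\begin{proof}
For even $n$ this is the theorem of \cite{CR1}. For odd $n$ it suffices to show that if $M$ is not admissible, then $\wt M$ is a homotopy sphere.

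So let $\wt M$ be closed, and let $H^*(\wt M;\Z/\ell)$ be generated by a class $\xi$ of degree $d\ge2$. Since $d$ divides $n$, it is odd. If $\ell$ is odd, then $\xi^2=0$ by anticommutativity. If $\ell=2$, then $\xi^2=Sq^1Sq^{d-1}\xi=0$, because there is no cohomology in degree $2d-1$. Thus $\wt M$ is a simply connected homology sphere modulo every prime, and hence a homotopy sphere.
\end{proof}

\section{Normal rulings of simple sheaves}\label{rulings}

Let $\Pi$ be a plane with coordinates $(u,v)$, and let $\Pi_u$ denote its vertical lines. We regard the standard contact $\R^3$ as the open subset of $ST^*\Pi$ formed by the covectors $dv-w\,du$. A Legendrian link in $\R^3$ is \emph{generic} if it is real analytic and the only singularities of its front are cusps and transverse double points with distinct $u$-coordinates. The other values of $u$ are called \emph{regular}. Every link becomes generic after a small Legendrian isotopy. At a double point the strand of smaller slope passes over, and the sign is positive exactly when both strands have the same horizontal direction.

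A \emph{ruling} \cite{ChP,Fu} is a division into pairs of the points of the front on each regular line $\Pi_u$, locally constant in $u$, with the following properties.
\begin{enumerate}
\item The two strands of a cusp are paired near it, and the other pairs persist.
\item The two strands of a double point are not paired with each other.
\item At a double point, either the pairing follows the strands, or it is unchanged when the points are numbered by height. In the latter case the double point is a \emph{switch}. The two vertical segments that join the switching strands to their partners must then be nested or disjoint.
\end{enumerate}
A ruling of an oriented link is \emph{oriented} if all its switches are positive. This is so if paired strands always have opposite horizontal directions.

By a \emph{simple sheaf on a generic link} $\Lambda$ we mean a simple sheaf $G$ on $\Pi$ with compact support and $\MS^\infty(G)=\Lambda$. Such a sheaf is constructible. We direct a strand to the right if its number $m$ from \eqref{jump} is even, and to the left otherwise. This orients $\Lambda$. The shift $G[1]$ induces the opposite orientation.

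Vertical lines are non-characteristic for $G$. So by (S4), the restriction $G|\Pi_u$ is a sum of sheaves $\kk_{[b,b')}[-d]$, which we call \emph{bars}. For regular $u$, simplicity means that each point of the front on $\Pi_u$ is an end of exactly one bar. Thus the bars define a pairing $\rho(G)$. The next lemma is essentially known, see \cite{Ba,ChP} and \cite[Section 5]{STZ}. We include a proof.

\begin{lem}\label{ruling}
The pairing $\rho(G)$ is an oriented ruling.
\end{lem}

\begin{proof}
For $v<v'$ the restriction $\RG(u\times[v,v'];G)\to G_{(u,v')}$ is an isomorphism, as one checks on bars. This gives a map $G_{(u,v')}\to G_{(u,v)}$. Applying the same construction to the direct images from horizontal strips, we see that this map is locally constant in $u$ as long as both points are off the front. Its rank on cohomology is the number of bars containing both $v$ and $v'$, and these ranks determine the pairing.

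Number the points of the front on a regular line from the bottom. Let $V_j$ be the cohomology of the stalk between the points $j$ and $j+1$. The bar $[r,s)$ contributes a line to each of $V_r,\dots,V_{s-1}$.

Suppose that the points $i$ and $i+1$ meet at a cusp. Then $V_{i+1}\to V_{i-1}$ is an isomorphism, as we see from the other side of the cusp. So $[i,i+1)$ is a bar, and the other bars persist.

Suppose that they meet at a double point. The spaces $V_j$ with $j\ne i$, and the maps between them, are the same on both sides. So the two pairings either coincide or differ by the transposition of $i$ and $i+1$. Put $A=V_{i+1}$ and $B=V_{i-1}$, and let $V',V''$ be the spaces $V_i$ on the two sides. The covectors strictly between the two conormals are not in $\MS(G)$. This gives a long exact sequence \cite[Section 3.3]{STZ}
\[
\cdots\to A\to V'\oplus V''\to B\to\cdots .
\]
We must exclude three configurations, in each of which the numbered pairings on the two sides coincide.

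(a) \emph{There is a bar $[i,i+1)$, or there are two bars $[r,i+1)$ and $[i,s)$.} Then $\dim V'=\dim V''=\dim A+1=\dim B+1$, which contradicts exactness.

(b) \emph{There are bars $[i,r)$ and $[i+1,s)$ with $r<s$.} Then $V'\to B$ is onto, so $A\to V'\oplus V''$ is injective. Hence the kernels of $A\to V'$ and $A\to V''$ are distinct lines, and they span the kernel of $A\to B$. Each of them comes from the bar $[i+1,s)$, so it lies in the image of $V_{s-1}$. But the line of the bar $[i,r)$ lies in the kernel of $A\to B$ and not in this image.

(c) \emph{There are bars $[r,i)$ and $[s,i+1)$ with $r<s$.} Then $A\to V'$ is injective, so $V'\oplus V''\to B$ is onto. The images of $V'$ and $V''$ in $V_{s-1}$ both equal the image of $A$. So the image of $B$ equals it too. But the bar $[r,i)$ contributes to the image of $B$ and not to that of $A$.

Finally, a bar $\kk_{[b,b')}[-d]$ has $m=d$ at $b$ and $m=d+1$ at $b'$. So paired strands have opposite directions.
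\end{proof}

In the rest of this section $G$ and $G'$ are simple sheaves on disjoint links $\Lambda$ and $\Lambda'$ whose union is generic. The double points formed by $\Lambda$ with $\Lambda'$ are called \emph{mixed}. Put
\[
E=\RH(G,G')=D'G\otimes G'.
\]
By (S1), $\MS(E)$ contains non-zero multiples of $du$ only at mixed points. If the slopes of $\Lambda$ and $\Lambda'$ at such a point are $w$ and $w'$, then it contains at most the ray of $(w-w')du$.

\begin{lem}\label{index}
With the orientations induced by the sheaves, $\chi\bigl(\Ext^*(G,G')\bigr)=-\lk(\Lambda,\Lambda')$.
\end{lem}

\begin{proof}
By the Morse formula \cite[5.4.20]{KS} for the function $u$, the left side is the sum of the Euler characteristics of the complexes $(\RG_{\{u\ge u(y)\}}E)_y$. Only the mixed points $y$ with $w'<w$ can contribute. These are the points where $\Lambda'$ passes over $\Lambda$.

Near such a point, let $Z$ and $Z'$ be the closed regions above the two strands. By \eqref{jump}, there are morphisms $\kk_Z[-m]\to G$ and $\kk_{Z'}[-m']\to G'$ with constant cones. Terms with a constant factor do not contribute. So we may replace $E$ by $\kk_{Z'\cap\Int Z}[m-m']$.

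The sheaf $\kk_{Z'\cap\Int Z}$ has zero stalk at $y$. To the left of $y$ it coincides with $\kk_{Z'}$, so its cohomology over a small left half-disk is $\kk$. The contribution of $y$ is therefore $-(-1)^{m-m'}$, which is minus the sign of the double point.
\end{proof}

To tell rulings apart we use the numbers
\[
e_u(G)=\dim\Ext^*(G|\Pi_u,\,G|\Pi_u),\qquad u\text{ regular}.
\]
A total dimension does not change when bars are shifted. So $e_u(G)$ \emph{depends only on the ruling $\rho(G)$}.

\begin{prop}\label{extension}
Suppose that $\Ext^d(G,G')\ne0$ for some odd $d$. Then there are a simple sheaf $C$ on $\Lambda\cup\Lambda'$, inducing the same orientations as $G$ and $G'$, and a non-empty open interval $J$ whose ends are $u$-coordinates of mixed points, such that for regular $u$
\[
e_u(C\oplus T)\le e_u(G\oplus G'\oplus T),\quad\text{with strict inequality exactly for }u\in J.
\]
Here $T$ is zero or a simple sheaf on a third link, the union of all the links being generic.
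\end{prop}

\begin{proof}
Let $H$ be the direct image of $E$ on the $u$-axis, so that $\Ext^d(G,G')=H^d(\R;H)$. Near a regular line the front and the sheaves are products. So the stalk $H_u$ is $R\Hom(G|\Pi_u,G'|\Pi_u)$, and the germ of a morphism is its restriction to $\Pi_u$.

By (S1), $\MS^\infty(H)$ lies over the $u$-coordinates of the mixed points, with at most one ray over each. Hence the intervals in the decomposition (S4) of $H$ are not points, and their ends are such coordinates. Half-open intervals have no cohomology. So $H$ has a summand $\kk_{[u_1,u_2]}[-d]$ or a summand $\kk_{(u_1,u_2)}[1-d]$, with $u_1<u_2$.

The second case reduces to the first. Indeed, the Verdier dual of $D'G\otimes G'$ is $\RH(G',G)[2]$. So in the second case the direct image of $\RH(G',G)$ has the summand $\kk_{[u_1,u_2]}[-(2-d)]$. Since $2-d$ is odd, we may interchange $G$ and $G'$.

In the first case, put $J=(u_1,u_2)$. The summand gives a morphism $c:G\to G'[d]$ whose restriction to a regular line $\Pi_u$ is non-zero exactly for $u\in J$. Define $C$ by the triangle
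\[
G'[d-1]\longrightarrow C\longrightarrow G\xrightarrow{\ c\ }G'[d].
\]
Since $\Lambda$ and $\Lambda'$ are disjoint, $C$ is simple on their union. Since $d-1$ is even, it induces the given orientations.

Let $A$, $B$, $C'$ be the restrictions of $G$, $G'\oplus T$, $C\oplus T$ to $\Pi_u$, and write $h$ for $\dim\Ext^*$. If $u\notin J$, the restricted triangle splits and we have equality. If $u\in J$, the long exact sequences give
\begin{gather*}
h(C',C')\le h(A,C')+h(B,C'),\qquad h(B,C')\le h(B,A)+h(B,B),\\
h(A,C')<h(A,A)+h(A,B).
\end{gather*}
The last inequality is strict because the connecting map sends the identity of $A$ to the restriction of $c$. Together these give $h(C',C')<h(A\oplus B,A\oplus B)$.
\end{proof}

\section{Causality relation in the case of fronts on surfaces}\label{surfaces}

Let $P$ be the HOMFLY-PT polynomial, with $aP_+-a^{-1}P_-=zP_0$. Let $K$ be the Dubrovnik version of the Kauffman polynomial of an oriented link, with the conventions of \cite{Ru}. Both equal $1$ on the unknot and are multiplicative under connected sum. For a ruling $\rho$ put $j(\rho)=\#\{\text{switches}\}-\#\{\text{left cusps}\}+1$.

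\begin{thm}[{Rutherford \cite[Theorems 3.1, 4.1]{Ru}}]\label{ruth}
For an oriented Legendrian link $\Lambda\subset\R^3$, the degrees of $P_\Lambda$ and $K_\Lambda$ in $a$ are at most $-\tb(\Lambda)-1$. The coefficient of $a^{-\tb(\Lambda)-1}$ is $\sum z^{j(\rho)}$. The sum is over the oriented rulings for $P$ and over all rulings for $K$.
\end{thm}

\begin{con}\label{embed}
Let $S^3$ be the unit sphere of pairs $(\xi,\eta)\in\R^2\times\R^2$, with the standard contact form $\eta\cdot d\xi-\xi\cdot d\eta$. Let $\mu$ be the circle $\{\eta=0\}$. Put $\mathbf e=(\cos\theta,\sin\theta)$ and $\mathbf e'=(-\sin\theta,\cos\theta)$. Write a point of $ST^*\R^2$ as $(q,\mathbf e)$ with $q=s\mathbf e+s'\mathbf e'$. The contact form is then $\mathbf e\cdot dq=ds-s'd\theta$. Define
\[
\Psi(q,\mathbf e)=r\,\bigl(s\mathbf e+\tfrac12s'\mathbf e',\ \mathbf e\bigr),\qquad r=\bigl(1+s^2+\tfrac14s'^2\bigr)^{-1/2}.
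\]
This is a diffeomorphism onto $S^3\setminus\mu$, and it pulls the standard form back to $r^2(ds-s'd\theta)$. Increasing the factor $\frac12$ to $1$ deforms it to the usual identification of $\R^2\times S^1$ with $S^3\setminus\mu$.

The circles $\mu$ and $\Psi(S_0)=\{\xi=0\}$ are Legendrian great circles. So they are unknots with $\tb=-1$, and their linking number is $\pm1$.

For two events in a spacetime with $M=\R^2$, put
\[
\Lambda_i=\Psi(\wt W_i(t)),\qquad L=\Lambda_1\cup\Lambda_2,\qquad \wh L=L\cup\mu .
\]
For two distinct fibers these links are the unlink $L_0$ and the connected sum $\wh L_0$ of two Hopf links. The link $\wh L$ is the one studied in \cite{CMP,AS,CHK}. Each $\Lambda_i$ is isotopic to a fiber in the complement of $\mu$, so an orientation of $\wh L$ determines an orientation of $\wh L_0$.
\end{con}

\begin{thm}\label{poly}
Consider two events in a globally hyperbolic spacetime with Cauchy surface $\R^2$.

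{\rm(i)} Orient both fronts like the fibers. Then
\[
P_L=a^{1+2\AL}R(z)+\text{terms of lower degree in }a,
\]
where $\AL=\CR$ and $R(z)-z^{-1}$ has non-negative coefficients. The events are causally unrelated if and only if $\AL=0$ and $R(z)=z^{-1}$.

{\rm(ii)} For every orientation of the components, each of the four equalities
\[
P_L=P_{L_0},\qquad K_L=K_{L_0},\qquad P_{\wh L}=P_{\wh L_0},\qquad K_{\wh L}=K_{\wh L_0}
\]
holds if and only if the events are causally unrelated.
\end{thm}

\begin{proof}
\emph{Step 1: sheaves and degrees.} Put $\Lambda_3=\mu$. If the events are related, number them so that there is a non-negative isotopy from $\Lambda_1$ to $\Lambda_2$. It takes place in $S^3\setminus\mu$. Remove from $S^3$ a point that lies neither on $\wh L$ nor on any knot of this isotopy. Identify the complement with the standard contact $\R^3$, preserving the coorientation. After applying a further contactomorphism to everything, we may assume that $\wh L$ is generic.

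Each $\Lambda_i$ is an unknot with $\tb=-1$. By \cite{EF} it is Legendrian isotopic to the knot whose front has two cusps and no double points. The constant sheaf on the region bounded by that front, with only the open lower arc of the boundary included, is simple. By transport we get a simple sheaf $G_i$ on $\Lambda_i$. For related events, we take $G_2$ to be the transport of $G_1$ along the non-negative isotopy. By shifting the $G_i$ we can realize any orientation of $\wh L$.

By Lemma~\ref{ruling}, the direct sums of the $G_i$ give oriented rulings of $L$ and $\wh L$. So the bound in Theorem~\ref{ruth} is attained. Writing $l_{ij}=\lk(\Lambda_i,\Lambda_j)$, we get
\begin{equation}\label{degrees}
\begin{gathered}
\deg_aP_L=\deg_aK_L=1-2l_{12},\\
\deg_aP_{\wh L}=\deg_aK_{\wh L}=2-2(l_{12}+l_{13}+l_{23}).
\end{gathered}
\end{equation}
The numbers $l_{13},l_{23}=\pm1$ are the same as for $\wh L_0$. Hence each equality in (ii) forces $l_{12}=0$.

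Let $\nu$ denote the value at $z=1$ of the leading coefficient in $a$. By Theorem~\ref{ruth}, for our links it is the number of rulings, or of oriented rulings. For the unlink, $\nu(P)=\nu(K)=1$. For the positive and negative Hopf links,
\[
P=a^{-1}(z+z^{-1})-a^{-3}z^{-1}\qquad\text{and}\qquad P=a^3z^{-1}-a(z+z^{-1})
\]
respectively, and $K=a^{\mp2}\bigl((a-a^{-1})(z+z^{-1})+1\bigr)$. Put $\delta_i=1$ if $l_{i3}=1$, and $\delta_i=0$ otherwise. Then
\begin{equation}\label{trivialcount}
\nu(P_{\wh L_0})=(1+\delta_1)(1+\delta_2),\qquad \nu(K_{\wh L_0})=4 .
\end{equation}

For unrelated events all four equalities hold by Proposition~\ref{causal}. So \emph{in Steps 2--4 we assume that the events are related and that $l_{12}=0$}. We show that the links then have too many rulings.

\emph{Step 2: an odd class.} Put $Q=D'G_3$. Then $-\MS^\infty(Q)=\mu$ is disjoint from the isotopy. The complex $\RG(\Pi;Q\otimes G_1)=R\Hom(G_3,G_1)$ is non-zero, since its Euler characteristic is $\pm1$ by Lemma~\ref{index}. So Lemma~\ref{test} gives $\Ext^*(G_1,G_2)\ne0$.

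By Lemma~\ref{index} again, this space has Euler characteristic $-l_{12}=0$. Therefore it is non-zero both in an even and in an odd degree. This remains true after any shifts. From now on the $G_i$ induce the chosen orientation.

\emph{Step 3: the link $L$.} Proposition~\ref{extension} gives a sheaf $C_{12}$ on $L$ with $e_u(C_{12})<e_u(G_1\oplus G_2)$ for some $u$. So $\rho(C_{12})$ and $\rho(G_1\oplus G_2)$ are distinct oriented rulings. Thus $\nu(P_L)\ge2$ and $\nu(K_L)\ge2$, and the first two equalities fail.

\emph{Step 4: the link $\wh L$.} Call the pair $\{1,2\}$ \emph{active}, and call $\{i,3\}$ active if $\delta_i=1$. For every active pair $\{i,j\}$, the space $\Ext^*(G_i,G_j)$ has a non-zero class of odd degree, by Step 2 or by Lemma~\ref{index}. Let $C_{ij}$ and $J_{ij}$ be given by Proposition~\ref{extension}. With $k$ the remaining index, put
\[
\rho_0=\rho(G_1\oplus G_2\oplus G_3),\qquad \rho_{ij}=\rho(C_{ij}\oplus G_k).
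\]
Then $e_u(\rho_{ij})<e_u(\rho_0)$ for $u\in J_{ij}$, and equality holds for the other regular $u$. The left end of $J_{ij}$ is the coordinate of a double point of $\Lambda_i$ with $\Lambda_j$, so different pairs have different left ends. We thus have $2+\delta_1+\delta_2$ distinct oriented rulings. This exceeds $(1+\delta_1)(1+\delta_2)$ unless $\delta_1=\delta_2=1$.

In the remaining case all three pairs are active, and we need a fifth ruling. Choose the pair $\{i,j\}$ whose interval has the smallest left end. The linking number of $\Lambda_i\cup\Lambda_j$ with $\Lambda_k$ is $1$ or $2$. By Lemma~\ref{index}, $\Ext^*(C_{ij},G_k)$ has a non-zero class of odd degree. Proposition~\ref{extension} now gives an oriented ruling $\rho_*$ with $e_u(\rho_*)\le e_u(\rho_{ij})$ for all regular $u$, and with strict inequality for some $u$. So $\rho_*\ne\rho_{ij}$. For $u$ slightly to the right of the left end of $J_{ij}$ we have
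\[
e_u(\rho_*)\le e_u(\rho_{ij})<e_u(\rho_0)=e_u(\rho_{ik})=e_u(\rho_{jk}).
\]
So $\rho_*$ differs from the other three rulings as well.

By \eqref{trivialcount}, $\nu(P_{\wh L})>\nu(P_{\wh L_0})$ for every orientation. The total number of rulings does not depend on the orientation, and we have found five of them for an orientation with $\delta_1=\delta_2=1$. So $\nu(K_{\wh L})\ge5$. This proves (ii).

\emph{Step 5: proof of {\rm(i)}.} Both $\AL$ and $l_{12}$ vanish for two fibers, and at a crossing both change by the sign of the crossing, up to a universal factor $\pm1$. A small outward cooriented circle around $q$ has $\AL=1$ with $S_q$. Its lift is a transverse push-off of $S_q$, so $l_{12}=\tb=-1$. Hence $l_{12}=-\AL$ in general, and \eqref{degrees} gives the exponent.

By Theorem~\ref{ruth} for the unknot, $j(\rho(G_i))=0$. So $\rho(G_1\oplus G_2)$ contributes $z^{-1}$ to $R(z)$, and all other contributions are positive. If the events are unrelated, then $P_L=(a-a^{-1})z^{-1}$. If they are related and $\AL=0$, then $R(1)\ge2$ by Step 3.
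\end{proof}

\begin{cor}\label{allsurfaces}
Let the Cauchy surface be any surface other than $S^2$ and $\R P^2$, not necessarily orientable. Fix a lift of $W_1(t)$ to the universal cover $\R^2$. The events are causally unrelated if and only if, for every lift of $W_2(t)$, the resulting link $L$ has the HOMFLY-PT polynomial of the unlink. The same holds for the other three polynomials of Theorem~\ref{poly}.
\end{cor}

\begin{proof}
The universal cover of $X$ is globally hyperbolic with Cauchy surface $\R^2$, and the fronts of lifted events are lifts of the fronts. Causal curves lift and project. So the events are related if and only if the fixed lift of the first is related to some lift of the second.
\end{proof}

The invariant $\AL$ is a Vassiliev invariant of order one \cite{CR2}. The polynomial $P$ is determined by Vassiliev invariants \cite{BL}. So Theorem~\ref{poly} also gives the following.

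\begin{cor}
For $M=\R^2$, two events are causally related if and only if some Vassiliev invariant distinguishes $L$ from the unlink.
\end{cor}

\section{Examples}\label{examples}

In the examples the spacetime is static, with metric $-dt^2+g$. Passages then correspond to geodesics between the two birth points that are shorter than the time between the births. The sign of a passage is the sign of the Jacobian of the exponential map.

\begin{ex}[passages that cancel]
Let $M$ be the product of the unit sphere $S^2$ with $\R$. Take $q_1,q_2\in S^2\times0$ at distance $d\in(0,\pi)$, and consider the events $(q_1,0)$ and $(q_2,T)$ with $2\pi-d<T<2\pi+d$. There are two passages, at the moments $d$ and $2\pi-d$. The Jacobian has the sign of $\sin t$, so $\AL=\CR=0$.

By Theorem~\ref{homology}, $\HL$ is non-zero, has Euler characteristic zero and has dimension at most two. So $\dim\HL=2$. The picture of the fronts thus reveals both passages, although $\AL$ reveals neither.
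\end{ex}

\begin{ex}[a rational homology sphere]
The manifold $M^5=SU(3)/SO(3)$ is simply connected, has the rational homology of $S^5$, and has $H_2(M)=\Z/2$. By Serre's form of the Hurewicz theorem there is a map $S^5\to M$ of non-zero degree. So $\mathbf A(M)$ is finite, and \cite{CR1,CR2} give only a residue of $\CR$. Since $M$ is not a homotopy sphere, Corollary~\ref{integer} gives $\CR$ itself.
\end{ex}

\begin{ex}[the exceptions]
Let $M=S^n/\Gamma$ be a spherical space form of curvature $1$. The events $(q_1,0)$ and $(q_1,-2\pi)$ have the same front for all $t\ge0$. For a generic $q_2\ne q_1$, the event $(q_2,0)$ is causally related to the second of them and not to the first. So no invariant of the fronts detects causality on $M$. In particular, $S^2$ and $\R P^2$ must be excluded in Corollary~\ref{allsurfaces}, as was known \cite{CR2}.

If $n$ is odd, then the Jacobian has the sign of $\sin^{n-1}t\ge0$. The two values of $\CR$ are then $0$ and $2|\Gamma|$, while the pictures are identical. So the conclusion of Corollary~\ref{integer} fails for every odd-dimensional spherical space form.
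\end{ex}

\end{document}
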